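\documentclass[11pt,a4paper]{amsart}
\usepackage{a4wide,amsmath,amssymb,mathtools}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}

\title{On the failure of the rank four analogue of Klin's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
How much symmetry can be forced by counting small subgraphs? Klin conjectured
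that, for some $t$, the $t$-vertex condition forces a strongly regular graph to
have rank three. The best known graphs of higher rank reach $t=7$. We show that
the corresponding statement is false as soon as one more kind of pair is
admitted. For every $t$ and infinitely many $v$ we construct
$2^{\Omega(\sqrt v)}$ strongly regular graphs of order $v$ that satisfy the
$t$-vertex condition on the edges, on the non-edges inside the classes of a
spread, and on the remaining non-edges. Yet they have only $O(v)$ automorphisms
and $\Omega(v)$ orbits on edges. We also give explicit distance-regular graphs
of diameter three that satisfy the $t$-vertex condition at every distance for
$t=\log_2v-2$ and are not distance-transitive. Thus no $t$-vertex condition
makes an association scheme with three classes Schurian. The conjecture itself,
which concerns two classes, remains open.
\end{abstract}
\maketitle

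\section{Introduction}

If an automorphism of a graph moves one pair of vertices to another, then the
two pairs lie in equally many subgraphs of every kind. The theory of highly
regular graphs asks to what extent the converse holds when only small subgraphs
are counted. It is convenient to pose this question for complete graphs with
coloured edges.

\begin{definition}
A \emph{colour graph} is a finite relational structure
$\cC=(V;\varrho_1,\dots,\varrho_r)$ whose relations, the \emph{colours}, are
symmetric, are pairwise disjoint, and cover $V\times V$, with $\varrho_1$ the
equality relation. Its \emph{rank} is the number of non-empty colours. An
\emph{embedding} is a map that preserves the colour of every pair.
\end{definition}

\begin{definition}
Let $\Theta$ be a colour graph on $\{1,\dots,j\}$, where $j\ge2$. For
$a,b\in V$ let $\#(\cC,\Theta,a,b)$ be the number of embeddings of $\Theta$
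into $\cC$ with $1\mapsto a$ and $2\mapsto b$. We call $\cC$
\emph{$(2,t)$-regular} if every colour has constant valency and if, for every
$\Theta$ with at most $t$ vertices, $\#(\cC,\Theta,a,b)$ depends only on the
colour of $(a,b)$.
\end{definition}

A simple graph is a colour graph with the colours ``equal'', ``adjacent'', and
``non-adjacent''. In this case we recover the \emph{$t$-vertex condition} of
Hestenes and Higman \cite{HH71}. The $(2,3)$-regular colour graphs of rank $r$
are the symmetric association schemes with $r-1$ classes.

\begin{definition}
A colour graph is \emph{Schurian}, or \emph{$2$-homogeneous}, if its
automorphism group is transitive on each colour.
\end{definition}

Schurian colour graphs are $(2,t)$-regular for all $t$. \emph{Klin's
conjecture} (cf.~\cite{FKM94,Rei15,Pec21}) predicts a converse in rank three:
there should be a number $t_0$ such that every $(2,t_0)$-regular colour graph of
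rank three is Schurian. The following results mark the main steps in the search
for regularity that does not come from symmetry.
\begin{description}
\item[1989] Ivanov finds a $(2,5)$-regular graph that is not $2$-homogeneous
\cite{Iva89}. Brouwer, Ivanov, and Klin place it in an infinite family
$\Gamma^{(m)}$ \cite{BIK89}.
\item[1999] Evdokimov and Ponomarenko obtain, for every $t$, a non-Schurian
coherent configuration with the $t$-vertex condition \cite{EP99,EP00}. As in the
related construction of Cai, F\"urer, and Immerman \cite{CFI92}, the number of
colours grows with $t$.
\item[2015] Reichard publishes the $(2,7)$-regularity of the point graphs of
generalized quadrangles of order $(s,s^2)$ \cite{Rei15}. Ch.~Pech extends this
from pairs to triples \cite{Pec21}.
\item[2018] Ch.~Pech and M.~Pech prove that the graphs $\Gamma^{(m)}$ satisfy the
$5$-vertex condition on triples. Their proof rests on the Schurian colour graph
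$\cC^{(m)}$ of rank four formed by the orbitals of $\Aut(\Gamma^{(m)})$
\cite{PP19}.
\item[2021] Brouwer, Ihringer, and Kantor give a prolific construction of
$(2,4)$-regular graphs \cite{BIhK23}.
\end{description}
To our knowledge, there was no fixed rank in which non-Schurian $(2,t)$-regular
colour graphs were known for all $t$. We show that they exist already in rank
four. If Klin's conjecture is true, then this is the least possible rank. The
examples are plentiful, they have very few symmetries, and they occur in two
classical settings: strongly regular graphs with a spread (a partition into
cocliques attaining the Hoffman bound), and distance-regular graphs of diameter
three.

\section{Constructions and results}

\begin{construction}\label{con:srg}
Call a triple $(\ell,p,m)$ of primes \emph{admissible} if
\[
\ell\ge3,\qquad p>2\ell,\qquad p\not\equiv1\pmod\ell,\qquad m>\ell.
\]
Put $q\coloneqq p^m$ and $K\coloneqq\F_q$, and let $\Tr\colon K\to\F_p$ be the
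trace. Let $\cG$ be the set of all functions $g\colon K\to\F_p$ with
$g(cx)=c^{\ell+1}g(x)$ for all $c\in\F_p$ and $x\in K$. It has $p^n$ elements,
where $n\coloneqq(q-1)/(p-1)$. For $g\in\cG$ put
\[
f_g(x,y)\coloneqq\Tr(x^\ell y)+g(x).
\]
Define $\cC_g\coloneqq(K^2;\varrho_1,\varrho_2,\varrho_3,\varrho_4)$ by giving a
pair with difference $(x,y)$ the colour
\begin{align*}
\varrho_1&\quad\text{if }x=0,\ y=0, &
\varrho_2&\quad\text{if }x=0,\ y\ne0,\\
\varrho_3&\quad\text{if }x\ne0,\ f_g(x,y)=0, &
\varrho_4&\quad\text{if }x\ne0,\ f_g(x,y)\ne0.
\end{align*}
Finally, let $\Gamma_g\coloneqq(K^2,\varrho_3)$. The maps $a\mapsto ca+b$, with
$c\in\F_p^*$ and $b\in K^2$, preserve all four colours. We call them the
\emph{obvious automorphisms}.
\end{construction}

For $p=2$, $\ell=1$, and $g=0$ the same formulas give $\Gamma^{(m)}$ and
$\cC^{(m)}$. The functions $f_g$ are of Maiorana--McFarland type \cite{McF73},
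and the graphs are strongly regular for the same reason as those of Wallis and
Fon-Der-Flaass \cite{Wal71,FDF02}. What is new is that a suitable exponent
$\ell$ hides the function $g$ from all counts of bounded size. This is our main
result.

\begin{theorem}\label{thm:srg}
For every $t\ge3$ there are an odd prime $\ell$ and a number $n_0$ such that the
following hold for all admissible triples $(\ell,p,m)$ with $p,m\ge n_0$.
\begin{enumerate}
\item Every $\Gamma_g$ is strongly regular. With $e\coloneqq q/p$, its
parameters are
\[
(v,k,\lambda,\mu)=\bigl(q^2,\ e(q-1),\ q+e(e-3),\ e(e-1)\bigr).
\]
\item Every $\cC_g$ is $(2,t)$-regular, and the counts involved do not depend on
$g$.
\item Among the $\Gamma_g$ there are at least $\frac12p^{\,n-4m^2}$ pairwise
non-isomorphic graphs that have only the $(p-1)v$ obvious automorphisms. Each of
them has at least $v/p^2$ orbits on arcs.
\end{enumerate}
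\end{theorem}

Fixing $p$ and letting $m$ grow gives the statement in the abstract, with
constants depending on $t$. By (2), the graph $\Gamma_g$ satisfies the
$t$-vertex condition on its edges in the original sense. On the non-edges it
does so once the classes of the spread $\varrho_1\cup\varrho_2$ are treated
separately.

Our proof gives no bounds on $\ell$ and $n_0$. The second family is entirely
explicit.

\begin{construction}\label{con:drg}
Let $3\le m_1<\dots<m_h$ be integers, and let $K_j=\F_2(\alpha_j)$ be a field of
order $2^{m_j}$. Put $R\coloneqq K_1\times\dots\times K_h$ and
$\alpha\coloneqq(\alpha_1,\dots,\alpha_h)$. Let $\tr\colon R\to\F_2$ be the sum
of the traces of the components. Put $E\coloneqq R^2$ and $W\coloneqq\F_2^2$.
For $u=(x,y)$ and $u'=(x',y')$ in $E$ define
\[
\beta(u,u')\coloneqq\tr(xy'+x'y),\qquad
B(u,u')\coloneqq\bigl(\beta(u,u'),\,\beta(\alpha u,u')\bigr)\in W.
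\]
The graph $\Lambda$ has vertex set $E\times W$, with $(u,s)$ adjacent to
$(u',s')$ if $u\ne u'$ and $s+s'=B(u,u')$. Let $\cD$ be the colour graph in
which each pair is coloured by its distance in $\Lambda$.
\end{construction}

These graphs belong to the known class of symplectic covers of complete graphs,
which goes back to Thas and Somma (cf.~\cite[Section~12.5]{BCN89} and
\cite{GH92}). The underlying bilinear maps resemble those of the quotients of
Heisenberg groups that Lewis and Wilson \cite{LW12} showed to share many
invariants.

\begin{theorem}\label{thm:drg}
Let $\nu\coloneqq|E|$. Then
\begin{enumerate}
\item $\Lambda$ is distance-regular with intersection array
$\{\nu-1,\frac34\nu,1;\,1,\frac14\nu,\nu-1\}$;
\item $\cD$ is $(2,2m_1)$-regular;
\item $\Aut(\Lambda)$ has at least $2^h-1$ orbits on arcs, and if $3\nmid m_1$,
then it is intransitive on the pairs at distance three.
\end{enumerate}
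\end{theorem}

For $h=1$ and $3\nmid m_1$ we get a non-Schurian $(2,t)$-regular colour graph of
rank four on $2^{t+2}$ vertices, where $t=2m_1$. The first of them has $1024$
vertices and $t=8$.

Sections~\ref{sec:sym}--\ref{sec:reg} contain the proof of
Theorem~\ref{thm:srg}. Theorem~\ref{thm:drg} is proved, independently, in
Section~\ref{sec:drg}.

\section{Symmetries of the graphs $\Gamma_g$}\label{sec:sym}

In this section $(\ell,p,m)$ is any admissible triple, and linear algebra is
done over $\F_p$. We have $\ell\nmid q-1$, since otherwise the order of $p$
modulo $\ell$ would divide $\gcd(m,\ell-1)=1$. Hence $x\mapsto x^\ell$ permutes
$K$, and it also permutes the one-dimensional subspaces of $K$.

The cocliques $V_x\coloneqq\{x\}\times K$ will be called \emph{fibres}. For
$z\ne x$, the neighbours of $(x,y)$ in $V_z$ are the vertices $(z,w)$ with
\begin{equation}\label{eq:hyp}
\Tr\bigl((z-x)^\ell(w-y)\bigr)=-g(z-x).
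\end{equation}
They form an affine hyperplane of $V_z$ with normal vector $(z-x)^\ell$ with
respect to the trace form. Every affine hyperplane of $V_z$ arises in this way.
Vertices from $V_x$ and $V_{x'}$ give parallel hyperplanes if and only if
$x,x',z$ are collinear.

\begin{proof}[Proof of Theorem~\ref{thm:srg}(1)]
The valency is $e(q-1)$. We count the common neighbours of $a=(0,0)$ and
$b=(x,y)\ne a$.

If $x=0$, then their hyperplanes in $V_z$ are parallel. They coincide for the
$e-1$ elements $z\ne0$ with $\Tr(z^\ell y)=0$. This gives $e(e-1)$ common
neighbours.

If $x\ne0$, then the $q-p$ fibres $V_z$ with $z\notin\F_px$ contribute $q/p^2$
each, which again makes $e(e-1)$. For $z=cx$ with $c\in\F_p\setminus\{0,1\}$ the
two hyperplanes are
\[
\Tr(x^\ell w)=-cg(x)\qquad\text{and}\qquad\Tr(x^\ell w)=f_g(x,y)-cg(x).
\]
These fibres contribute $(p-2)e$ in total if $a$ and $b$ are adjacent, and
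nothing otherwise.
\end{proof}

We need two lemmas in order to describe the isomorphisms between these graphs.

\begin{lemma}\label{lem:spread}
Two distinct non-adjacent vertices $a,b$ of $\Gamma_g$ lie in the same fibre if
and only if some third vertex is adjacent to all their common neighbours.
\end{lemma}
\begin{proof}
We may assume that $a=(0,0)$ and $b=(x,y)$. If $x=0$, then $(0,2y)$ is such a
vertex, by \eqref{eq:hyp}.

Let $x\ne0$, and suppose that $(x',y')$ is adjacent to all common neighbours of
$a$ and $b$. For each $z\notin\F_px$ the common neighbours in $V_z$ form an
affine subspace of codimension two. Since fibres are cocliques, $x'=cx$ for some
$c\in\F_p$. For any such $z$, a comparison of normal vectors gives
$c_1,c_2\in\F_p$ with
\[
(z-cx)^\ell=c_1z^\ell+c_2(z-x)^\ell.
\]
The element $z/x$ has degree $m>\ell$ over $\F_p$. Therefore
$(T-c)^\ell=c_1T^\ell+c_2(T-1)^\ell$ in $\F_p[T]$. The coefficients of
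$T^{\ell-1}$ and $T^{\ell-2}$ give $c=c_2=c^2$. So $(x',y')$ lies in the fibre
of $a$ or in that of $b$, and by symmetry we may assume $x'=0$. Now
\eqref{eq:hyp} yields $\Tr(z^\ell y')=0$ for $q-p>q/p$ values of $z^\ell$. Hence
$y'=0$ and $(x',y')=a$.
\end{proof}

\begin{lemma}\label{lem:motion}
Let $\eta\colon K\to K$ satisfy
$\Tr\bigl((z-z')^\ell(\eta(z)-\eta(z'))\bigr)=0$ for all $z,z'\in K$. Then
$\eta$ is constant.
\end{lemma}
\begin{proof}
Identify functions on $K$ with polynomials of degree less than $q$. Let $\cP$ be
the $K$-span of the monomials with exponents $ip^j$, where $0\le i\le\ell$ and
$0\le j<m$. Write
\[
\Tr\bigl((z-z')^\ell\eta(z)\bigr)=\Tr\bigl((z-z')^\ell\eta(z')\bigr)
=\sum_{r<q}z^rP_r(z').
\]
For each fixed $z$ the first expression, as a function of $z'$, lies in $\cP$.
By interpolation, all $P_r$ lie in $\cP$. The second expression shows that
$P_\ell(T)=\eta(T)$ and $P_1(T)=\ell\,T^{\ell-1}\eta(T)$.

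So both $\eta$ and $T^{\ell-1}\eta$ lie in $\cP$. As $p>2\ell$, an exponent
$ip^j+\ell-1$ is less than $q$, and its digits in base $p$ show that it occurs
in $\cP$ only if $ip^j\in\{0,1\}$. Thus $\eta(T)=\eta_0+\eta_1T$. The hypothesis
now says that $\Tr(\eta_1s^{\ell+1})=0$ for all $s$. This is a polynomial in $s$
of degree less than $q$, so $\eta_1=0$.
\end{proof}

\begin{proposition}\label{prop:linear}
Let $g,g'\in\cG$. Every isomorphism $\varphi\colon\Gamma_g\to\Gamma_{g'}$ that
fixes $(0,0)$ has the form $(x,y)\mapsto(\sigma x,Ay+\tau x)$ with linear maps
$\sigma$, $A$, and $\tau$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:spread} there is a permutation $\sigma$ of $K$ such that
$\varphi$ maps $V_x$ onto $V_{\sigma x}$. In doing so it takes affine
hyperplanes to affine hyperplanes and preserves their parallelism. By the
remarks after \eqref{eq:hyp}, $\sigma$ preserves collinearity. Since $p$ is an
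odd prime, the fundamental theorem of affine geometry shows that $\sigma$ is
linear and that
\[
\varphi(x,y)=(\sigma x,\,A_xy+\tau(x)),
\]
with invertible linear maps $A_x$ and a function $\tau$ satisfying $\tau(0)=0$.

Let $s=x-x'\ne0$. The pairs $(y,y')$ for which $(x,y)$ and $(x',y')$ are
adjacent form an affine hyperplane of $K^2$. Any two equations of this
hyperplane are proportional, so there is $c_{x,x'}\in\F_p^*$ with
\begin{multline}\label{eq:prop}
\Tr\bigl((\sigma s)^\ell(A_xy-A_{x'}y'+\tau(x)-\tau(x'))\bigr)+g'(\sigma s)\\
=c_{x,x'}\bigl(\Tr(s^\ell(y-y'))+g(s)\bigr)
\end{multline}
for all $y,y'$. In terms of adjoints with respect to the trace form, this gives
\begin{equation}\label{eq:adj}
A_x^*\bigl((\sigma s)^\ell\bigr)=c_{x,x'}\,s^\ell
=A_{x'}^*\bigl((\sigma s)^\ell\bigr).
\end{equation}
So all $A_x^*$ act in the same way on one-dimensional subspaces, and they are
scalar multiples of each other. By \eqref{eq:adj} any two of them agree on a
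non-zero vector. Hence $A_x=A$ is independent of $x$, and $c_{x,x'}$ depends
only on $s$.

Putting $y=y'=0$ in \eqref{eq:prop}, we see that
$\Tr((\sigma s)^\ell(\tau(x)-\tau(x')))$ depends only on $s$. Thus, for every
$u\in K$, Lemma~\ref{lem:motion} applies to
$\eta(z)=\tau(\sigma^{-1}z+u)-\tau(\sigma^{-1}z)$. We get
$\tau(x+u)-\tau(x)=\tau(u)$, so $\tau$ is linear.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:srg}(3)]
Fix a non-scalar invertible linear map
$\varphi\colon(x,y)\mapsto(\sigma x,Ay+\tau x)$. We claim that
$\varphi\in\Aut(\Gamma_g)$ for at most $p^{3n/4}$ functions $g$.

Suppose that $\sigma$ is scalar. After multiplying $\varphi$ by a scalar we have
$\sigma=1$. If $\varphi\in\Aut(\Gamma_g)$, then $A$ is a scalar $c$ by
\eqref{eq:adj}, and \eqref{eq:prop} becomes $\Tr(s^\ell\,\tau s)=(c-1)g(s)$. If
$c=1$, then $\tau=0$ by Lemma~\ref{lem:motion}, and $\varphi$ would be scalar.
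So $c\ne1$, and $g$ is determined by $\varphi$.

Suppose that $\sigma$ is not scalar. Then it fixes at most
$1+(p^{m-1}-1)/(p-1)\le n/2$ of the $n$ one-dimensional subspaces of $K$, and so
it has at most $3n/4$ orbits on them. By \eqref{eq:prop} and \eqref{eq:adj}, the
value $g(\sigma s)$ is determined by $\varphi$ and $g(s)$. This proves the
claim.

There are at most $p^{4m^2}$ linear maps of $K^2$. Since $p\ge7$ and $m\ge5$, we
have $n/4>4m^2+1$. By Proposition~\ref{prop:linear}, at least half of the $p^n$
graphs $\Gamma_g$ therefore have only the obvious automorphisms. Different
functions $g$ give different edge sets, so by the same proposition each
isomorphism class contains at most $p^{4m^2}$ of the $\Gamma_g$. Finally, the
obvious automorphisms have $e(q-1)/(p-1)\ge q^2/p^2$ orbits on arcs.
\end{proof}

\section{An independence property of power maps}\label{sec:ind}

The regularity of $\cC_g$ comes from the following property of the extension
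$\F_p\subseteq K$.

\begin{definition}
A field extension $F\subseteq K$ is \emph{$(N,\ell)$-independent} if the
following holds. Whenever $r\le N$ and $s_1,\dots,s_r\in K\setminus F$ satisfy
$s_i/s_j\notin F$ for $i\ne j$, the tensors
\[
s_1^\ell\otimes s_1,\ \dots,\ s_r^\ell\otimes s_r\in K\otimes_FK
\]
are linearly independent over $F$ modulo the subspace $K\otimes1$.
\end{definition}

\begin{proposition}\label{prop:ind}
For every $N$ there are an odd prime $\ell$ and a number $n_0$ such that
$\F_p\subseteq\F_{p^m}$ is $(N,\ell)$-independent for all primes $p,m\ge n_0$.
\end{proposition}

We shall pass to characteristic zero and let $\ell$ tend to infinity. In the
limit, the equation $y=x^\ell$ becomes a differential equation with a
transcendental coefficient, to which the method of Ax \cite{Ax71} applies. The
use of compactness to draw uniform conclusions from Ax's work is familiar from
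\cite{Zil02}, and generic powers are studied in \cite{BKW10}.

Let $L$ be an algebraically closed field of characteristic zero with a
derivation $\partial$. Its field of constants $C$ is algebraically closed, and
$L^*/C^*$ is a vector space over $\Q$. We use two standard facts about the
module of differentials $\Omega_{L/C}$ (see \cite{Ax71} or the exposition in
\cite{Ros76}).
\begin{itemize}
\item[(A)] There is an additive map $D\colon\Omega_{L/C}\to\Omega_{L/C}$ with
$D(a\,db)=(\partial a)\,db+a\,d(\partial b)$ for all $a,b\in L$.
\item[(B)] If $c_1,\dots,c_r\in C$ are linearly independent over $\Q$, if
$b_1,\dots,b_r\in L^*$, and if $\sum c_i\,db_i/b_i=0$, then all $b_i$ lie in
$C$. Equivalently, the map
\[
C\otimes_\Q(L^*/C^*)\to\Omega_{L/C},\qquad c\otimes b\mapsto c\,db/b,
\]
is injective.
\end{itemize}

\begin{lemma}\label{lem:ax}
Let $\delta\in C$ be transcendental over $\Q$. Let $x_0,\dots,x_r$ and
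$y_0,\dots,y_r$ be elements of $L^*$ such that
\[
\frac{\partial y_i}{y_i}=\delta\,\frac{\partial x_i}{x_i}\quad\text{for all }i,
\qquad\frac{x_i}{x_j}\notin C\quad\text{for }i\ne j.
\]
Then the tensors $y_i\otimes x_i\in L\otimes_CL$ are linearly independent over
$C$.
\end{lemma}
\begin{proof}
The $x_i$ generate a free abelian subgroup of $L^*/C^*$. Choose Laurent
monomials $u_1,\dots,u_h$ in the $x_i$ that represent a basis of it, and let
$w_1,\dots,w_h$ be the same monomials in the $y_i$. Then
$\partial w_j/w_j=\delta\,\partial u_j/u_j$. There are distinct vectors
$e_i\in\mathbb Z^h$ with $x_i\in C^*u^{e_i}$. Taking logarithmic derivatives, we
see that $y_i\in C^*w^{e_i}$. So it suffices to show that the tensors
$w^e\otimes u^e$, for $e\in\mathbb Z^h$, are linearly independent.

First we show that the forms
\[
\omega_j\coloneqq\frac{dw_j}{w_j}-\delta\,\frac{du_j}{u_j}\qquad(1\le j\le h)
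\]
are linearly independent over $L$. Otherwise take a relation
$\sum a_j\omega_j=0$ with as few non-zero coefficients as possible, one of them
equal to $1$. By (A) we have $D(db/b)=d(\partial b/b)$, and so $D\omega_j=0$.
Applying $D$ gives the shorter relation $\sum(\partial a_j)\omega_j=0$. Hence
all $a_j$ lie in $C$. By (B),
\[
\sum_ja_j\otimes w_j=\sum_j\delta a_j\otimes u_j
\qquad\text{in }C\otimes_\Q(L^*/C^*).
\]
Choose $\Q$-linear maps $\pi_i\colon L^*/C^*\to\Q$ with $\pi_i(u_i)=1$ and
$\pi_i(u_j)=0$ for $j\ne i$. Then $\sum_j\pi_i(w_j)a_j=\delta a_i$ for all $i$.
So $\delta$ is an eigenvalue of a rational matrix, which is impossible.

Now let $\mathbb T$ be the $h$-dimensional algebraic torus over $C$, with
coordinates $z_1,\dots,z_h$. Let $X,Y\subseteq\mathbb T$ be the irreducible
closed subvarieties over $C$ with generic points $u$ and $w$, respectively. Then
$(w,u)$ is a smooth $L$-point of $Y\times X$. We claim that the differential of
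the multiplication map $Y\times X\to\mathbb T$ is surjective at this point.
Indeed, let $\sum a_j\,dz_j/z_j$, with $a_j\in L$, annihilate its image. This
form is translation invariant, so it vanishes on the tangent spaces of $Y$ at
$w$ and of $X$ at $u$. Hence
\[
\sum_ja_j\frac{dw_j}{w_j}=0\qquad\text{and}\qquad\sum_ja_j\frac{du_j}{u_j}=0
\]
in $\Omega_{L/C}$. It follows that $\sum a_j\omega_j=0$, and so all $a_j$ are
zero.

Consequently the product $YX$ is dense in $\mathbb T$. Suppose that
$\sum_ec_e\,w^e\otimes u^e=0$ with $c_e\in C$. This relation holds in the
subring $C[Y]\otimes_CC[X]=C[Y\times X]$ of $L\otimes_CL$. It says that the
Laurent polynomial $\sum_ec_ez^e$ vanishes on $YX$. Hence all $c_e$ are zero.
\end{proof}

We shall take ultraproducts twice. Note that, for fields $F\subseteq K$, an
equation $\sum_{i=1}^ra_i\otimes b_i=0$ holds in $K\otimes_FK$ if and only if
there is an $r\times r$-matrix $(\mu_{ij})$ over $F$ with
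\[
b_i=\sum_j\mu_{ij}b_j\quad\text{for all }i,\qquad
\sum_i\mu_{ij}a_i=0\quad\text{for all }j.
\]
(For necessity, express the $b_i$ in terms of a maximal independent subfamily.)
Thus such equations, and with them $(N,\ell)$-independence, are first-order
properties of a pair of fields. So \L o\'s's theorem applies to them.

\begin{lemma}\label{lem:zero}
For every $N$ there is an odd prime $\ell$ such that every extension
$F\subseteq K$ of characteristic zero, with $F$ algebraically closed in $K$, is
$(N,\ell)$-independent.
\end{lemma}
\begin{proof}
Suppose not. Then for each odd prime $\ell$ we have such an extension and a
relation
\begin{equation}\label{eq:rel}
\sum_{i=1}^rc_i\,s_i^\ell\otimes s_i=\gamma\otimes1,
\end{equation}
where $1\le r\le N$, $c_i\in F^*$, and $\gamma\in K$. Moreover, with
$s_0\coloneqq1$, all quotients $s_i/s_j$ for $0\le i<j\le r$ are transcendental
over $F$.

Let $L_\ell$ be an algebraic closure of $K$. The $F$-derivations of $L_\ell$
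that kill a given quotient $s_i/s_j$ form a proper subspace of the space of all
$F$-derivations. A vector space over an infinite field is not a finite union of
proper subspaces, so some $F$-derivation $\partial$ kills none of the quotients.
Let $C_\ell$ be its field of constants.

Apply the $F$-linear maps $a\otimes b\mapsto ab$ and
$a\otimes b\mapsto a\,\partial b$ to \eqref{eq:rel}. We obtain
\[
\gamma=\sum_ic_is_i^{\ell+1}\qquad\text{and}\qquad
\sum_ic_is_i^\ell\,\partial s_i=0.
\]
Together these give $\partial\gamma=0$. With $c_0\coloneqq-\gamma\in C_\ell$ we
therefore have
\[
\sum_{i=0}^rc_i\,s_i^\ell\otimes s_i=0
\qquad\text{in }L_\ell\otimes_{C_\ell}L_\ell.
\]

Restrict to infinitely many $\ell$ with the same $r$, and let $L$ be a
non-principal ultraproduct of the differential fields $L_\ell$. Its field of
constants $C$ is the ultraproduct of the $C_\ell$. Let $x_i$, $y_i$, and
$\delta$ be the classes of the sequences $(s_i)_\ell$, $(s_i^\ell)_\ell$, and
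$(\ell)_\ell$. A non-zero rational polynomial has only finitely many roots, so
$\delta$ is transcendental over $\Q$. All hypotheses of Lemma~\ref{lem:ax} hold,
but the $y_i\otimes x_i$ are linearly dependent over $C$. This is a
contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ind}]
Take $\ell$ from Lemma~\ref{lem:zero}. If no $n_0$ works, then there is a
sequence of extensions $\F_p\subseteq\F_{p^m}$ that are not
$(N,\ell)$-independent and in which both primes $p$ and $m$ tend to infinity.
Let $F\subseteq K$ be a non-principal ultraproduct of these extensions. It has
characteristic zero and is not $(N,\ell)$-independent. Since $m$ is prime, every
element of $\F_{p^m}\setminus\F_p$ has degree $m$. Hence $F$ is algebraically
closed in $K$, contrary to the choice of $\ell$.
\end{proof}

\section{$(2,t)$-regularity of the colour graphs $\cC_g$}\label{sec:reg}

Given $t$, take $\ell$ and $n_0$ from Proposition~\ref{prop:ind} with
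$N\coloneqq\binom t2$. Let $(\ell,p,m)$ be admissible with $p,m\ge n_0$. We are
going to show that on any $t$ fibres $\cC_g$ is isomorphic to $\cC_0$, and that
there is enough freedom to prescribe the image of a given pair. The isomorphism
will depend on the fibres. This is why it yields regularity without yielding
automorphisms.

\begin{lemma}\label{lem:inter}
Let $g\in\cG$, let $S\subseteq K$ with $|S|\le N$, and let $z\in K$ with
$\Tr(z)=g(1)$. Then there is an $\F_p$-linear map $A\colon K\to K$ such that
\[
A(1)=z\qquad\text{and}\qquad\Tr(s^\ell A(s))=g(s)\quad\text{for all }s\in S.
\]
\end{lemma}
\begin{proof}
Let $s_1,\dots,s_r$ represent the elements of $S\setminus\F_p$ up to factors
from $\F_p^*$. By $(N,\ell)$-independence, the linear functional
$\gamma\otimes1\mapsto\Tr(\gamma z)$ on $K\otimes1$ extends to a functional on
$K\otimes_{\F_p}K$ that maps each $s_i^\ell\otimes s_i$ to $g(s_i)$. The trace
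form is non-degenerate, so this functional is $a\otimes b\mapsto\Tr(aA(b))$ for
some linear map $A$, and $A(1)=z$. The equation $\Tr(s^\ell A(s))=g(s)$ holds
for $s=1,s_1,\dots,s_r$. Both sides are homogeneous of degree $\ell+1$ over
$\F_p$, so it holds on $S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:srg}(2)]
The colours have constant valency because translations are automorphisms. Fix
$y_0,y_1\in K$ with $\Tr(y_0)=0$ and $\Tr(y_1)=1$, and put
\[
o\coloneqq(0,0),\qquad b_2\coloneqq(0,1),\qquad b_3\coloneqq(1,y_0),\qquad
b_4\coloneqq(1,y_1).
\]
Let $\Theta$ be a colour graph on $\{1,\dots,r\}$, where $2\le r\le t$. For
$a=b$ we have $\#(\cC_g,\Theta,a,b)=0$. So it suffices to prove that
\begin{equation}\label{eq:goal}
\#(\cC_g,\Theta,a,b)=\#(\cC_0,\Theta,o,b_\kappa)
\end{equation}
for all $g\in\cG$, all $\kappa\in\{2,3,4\}$, and all pairs $(a,b)$ of colour
$\varrho_\kappa$ in $\cC_g$.

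After a translation we have $a=o$. For $u\in K^*$ and $c\in\F_p^*$ put
$g'(x)\coloneqq c\,g(x/u)$. Then $g'\in\cG$ and
\[
f_{g'}(ux,\,cu^{-\ell}y)=c\,f_g(x,y).
\]
So $(x,y)\mapsto(ux,cu^{-\ell}y)$ is an isomorphism from $\cC_g$ to $\cC_{g'}$.
Since \eqref{eq:goal} is to be proved for all $g$, we may assume that we are in
one of the following cases.
\begin{itemize}
\item $\kappa=2$ and $b=b_2$. Here let $z$ be any element of trace $g(1)$.
\item $\kappa=3+\varepsilon$ with $\varepsilon\in\{0,1\}$, and $b=(1,y)$ with
$f_g(b)=\varepsilon$. Here let $z\coloneqq y_\varepsilon-y$. Then
$\Tr(z)=\varepsilon-\Tr(y)=g(1)$.
\end{itemize}

Sort the embeddings on both sides of \eqref{eq:goal} by the tuple
$(x_1,\dots,x_r)$ of first coordinates of the image vertices. Fix one tuple, and
apply Lemma~\ref{lem:inter} to $z$ and $S=\{x_i-x_j\mid i<j\}$. With the
resulting map $A$ define the linear bijection
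\[
\psi\colon K^2\to K^2,\qquad(x,w)\mapsto(x,\,w+A(x)).
\]
It preserves every fibre, it fixes $o$, and it maps $b$ to $b_\kappa$. For
$s\in S$ and $w\in K$ we have
\[
f_0(\psi(s,w))=\Tr(s^\ell w)+\Tr(s^\ell A(s))=f_g(s,w).
\]
Hence $\psi$ is an isomorphism between the substructures that $\cC_g$ and
$\cC_0$ induce on $V_{x_1}\cup\dots\cup V_{x_r}$. Composition with $\psi$ is
therefore a bijection between the embeddings with the given tuple on the two
sides of \eqref{eq:goal}. Summing over all tuples proves \eqref{eq:goal}, and
completes the proof of Theorem~\ref{thm:srg}.
\end{proof}

\section{Symmetries and regularity of the graphs $\Lambda$}\label{sec:drg}

We use the notation of Construction~\ref{con:drg}. The form $\beta$ is
alternating and non-degenerate, and $1$, $\alpha$, and $1+\alpha$ are units of
$R$. Hence $B(u,\cdot)\colon E\to W$ is surjective for every $u\ne0$. The maps
\[
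(u,s)\mapsto\bigl(u+u_0,\ s+s_0+B(u_0,u)\bigr)\qquad(u_0\in E,\ s_0\in W)
\]
are automorphisms, so $\Lambda$ is vertex-transitive.

\begin{proof}[Proof of Theorem~\ref{thm:drg}(1)]
A vertex $(u,s)$ has exactly one neighbour in each set $\{u'\}\times W$ with
$u'\ne u$, and none in $\{u\}\times W$. For $u\ne u'$, the common neighbours of
$(u,s)$ and $(u',s')$ correspond to the solutions $z\notin\{u,u'\}$ of
$B(u+u',z)=s+s'$. There are $\nu/4-2$ of them if the two vertices are adjacent,
and $\nu/4$ otherwise. So distinct vertices have distance three precisely when
their first coordinates agree, and the intersection array follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:drg}(3)]
Let $\varphi$ be an automorphism that fixes $(0,0)$. It permutes the sets
$\{u\}\times W$. Since $(0,s)$ is adjacent to $(u,s)$ for all $u\ne0$, we have
$\varphi(u,s)=(\sigma u,\theta s)$ for permutations $\sigma$ and $\theta$ that
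fix $0$. Every such permutation of $W$ is linear, say
$\theta=\bigl(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\bigr)$. As $\varphi$
preserves adjacency, $B(\sigma u,\sigma u')=\theta B(u,u')$. That is,
\[
\beta(\sigma u,\sigma u')=\beta((a+b\alpha)u,u'),\qquad
\beta(\alpha\sigma u,\sigma u')=\beta((c+d\alpha)u,u').
\]
Since $\beta$ is non-degenerate, $\sigma$ is additive and
\[
\sigma^{-1}\alpha\sigma=\frac{c+d\alpha}{a+b\alpha}
\]
as operators on $E$. By the Chinese remainder theorem $R=\F_2[\alpha]$, so
conjugation by $\sigma$ is an automorphism of $R$. It preserves each factor
$K_j$, because these fields have different orders. Hence $\sigma$ preserves each
summand $K_j^2$ of $E$. The set of summands in which $u$ has a non-zero
component is thus an invariant of the arc from $(0,0)$ to $(u,0)$. This gives at
least $2^h-1$ orbits on arcs.

If $\Aut(\Lambda)$ is transitive on the pairs at distance three, then $\varphi$
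can be chosen so that $\theta$ has order three. The cube of the induced
automorphism of $K_1$ is then trivial. The automorphism itself is non-trivial,
since $\alpha_1$ is not a root of a non-zero polynomial of degree at most two
over $\F_2$. Hence $3\mid m_1$.
\end{proof}

So the group $\GL(W)$ need not act on $\Lambda$. The next lemma shows that it
nevertheless preserves all small counts. For a symmetric $r\times r$-matrix $b$
over $W$ with zero diagonal and for $u\in E$, let $N(b,u)$ be the number of
tuples $(u_1,\dots,u_r)\in E^r$ with $u_1=u$ and $B(u_i,u_j)=b_{ij}$ for all
$i,j$.

\begin{lemma}\label{lem:gram}
Let $1\le r<2m_1$ and $\theta\in\GL(W)$. If $u,u'\in E$ are both zero or both
non-zero, then $N(b,u)=N(\theta b,u')$.
\end{lemma}
\begin{proof}
Write $u_i=(x_i,y_i)$ and $b_{ij}=(b'_{ij},b''_{ij})$. By orthogonality of
characters,
\[
N(b,u)=4^{-\binom r2}\sum_{P,Q}
(-1)^{\sum_{i<j}(P_{ij}b'_{ij}+Q_{ij}b''_{ij})}\,S(P,Q,u),
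\]
where $P$ and $Q$ run through the alternating $r\times r$-matrices over $\F_2$
and
\[
S(P,Q,u)\coloneqq\sum_{u_2,\dots,u_r\in E}(-1)^{\tr(x^T(P+\alpha Q)y)}.
\]
Let $\rho$ be the rank of $XP+YQ$ over the rational function field $\F_2(X,Y)$,
and let $\rho'$ be its rank after deleting the first row and column. We claim
that
\begin{equation}\label{eq:gauss}
S(P,Q,u)=\begin{cases}
|R|^{2(r-1)-\rho'}&\text{if }\rho=\rho'\text{ or }u=0,\\
0&\text{otherwise.}
\end{cases}
\end{equation}

The sum is a product over the fields $K_j$, so for the proof of
\eqref{eq:gauss} we may assume $R=K_j$. The rank of an alternating matrix is the
largest order of a principal submatrix with non-zero Pfaffian. For $XP+YQ$ these
Pfaffians are forms of degree at most $r/2<m_j$. The non-zero ones therefore do
not vanish at $(1,\alpha_j)$. Consequently, if we write
\[
P+\alpha Q=\begin{pmatrix}0&a^T\\a&M\end{pmatrix},\qquad
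x=\begin{pmatrix}x_1\\\bar x\end{pmatrix},\qquad
y=\begin{pmatrix}y_1\\\bar y\end{pmatrix},
\]
then $P+\alpha Q$ has rank $\rho$ and $M$ has rank $\rho'$. The argument of the
trace is
\[
x_1a^T\bar y+y_1a^T\bar x+\bar x^TM\bar y.
\]
If $u=0$, the sum is $|R|^{2(r-1)-\rho'}$. Since $M$ is alternating,
$\rho=\rho'$ holds if and only if $a=Mc$ for some vector $c$. In that case the
argument equals $(\bar x+x_1c)^TM(\bar y+y_1c)$, and we get the same value for
every $u$. If $\rho\ne\rho'$, then there is a vector $c$ with $Mc=0$ and
$a^Tc=1$. Adding $\xi c$ to $\bar y$, for $\xi\in R$, changes the argument by
$\xi x_1$. Adding it to $\bar x$ changes the argument by $\xi y_1$. So the sum
vanishes unless $u=0$. This proves \eqref{eq:gauss}.

By \eqref{eq:gauss}, $N(b,u)=N(b,u')$. Replacing $b$ by $\theta b$ amounts to an
invertible linear substitution of the pair $(P,Q)$, or equivalently of $(X,Y)$.
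This changes neither $\rho$ nor $\rho'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:drg}(2)]
Let $1\le r<2m_1$ and put $u_0\coloneqq0$. For a partition $\pi$ of
$\{0,\dots,r\}$, let $N_\pi(b,u)$ be the number of tuples counted by $N(b,u)$ in
which $u_i=u_j$ holds exactly when $i$ and $j$ share a block.

We first check that Lemma~\ref{lem:gram} also holds for $N_\pi$. By M\"obius
inversion it is enough to consider the number of tuples that are constant on the
blocks of $\pi$. Extend $b$ by a zero row and column with index $0$. The number
in question is zero if two indices of one block have different rows in $b$, or
if $0$ and $1$ share a block while $u\ne0$. Otherwise it is $N(\tilde b,u)$,
where $\tilde b$ is the principal submatrix indexed by $1$ and by one element of
each block that contains neither $0$ nor $1$. In all cases it has the invariance
stated in the lemma.

Now consider vertices $(u_i,s_i)$ for $0\le i\le r$, with $(u_0,s_0)=(0,0)$ and
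$(u_1,s_1)=(u,s)$. If $u_i=u_j$, the distance between the $i$-th and the $j$-th
vertex is $0$ or $3$, according as $s_i+s_j$ is zero or not. If $u_i\ne u_j$, it
is $1$ or $2$, according as $s_i+s_j+b_{ij}$ is zero or not. So all colours are
determined by $\pi$, $b$, and the $s_i$, and they do not change when
$\theta\in\GL(W)$ is applied to $b$ and to all $s_i$. Let $\Theta$ have $r+1$
vertices. Summing $N_\pi(b,u)$ over the data that produce $\Theta$, we obtain
\[
\#\bigl(\cD,\Theta,(0,0),(u,s)\bigr)
=\#\bigl(\cD,\Theta,(0,0),(u',\theta s)\bigr)
\]
whenever $u$ and $u'$ are both zero or both non-zero. Thus the count depends
only on whether $u=0$ and whether $s=0$, that is, on the distance from $(0,0)$
to $(u,s)$. Since $\Lambda$ is vertex-transitive, the proof is complete.
\end{proof}

\section{Outlook}

Our results do not decide Klin's conjecture. To refute it with the graphs
$\Gamma_g$, the counts on $\varrho_2$ and on $\varrho_4$ would have to agree. We
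make no such claim, and Lemma~\ref{lem:spread} exhibits a difference between
these two kinds of non-edges. What the results do show is that a proof of the
conjecture must use that there are exactly two classes. With three classes, the
$t$-vertex condition is compatible with an automorphism group whose rank is
linear in the number of vertices.

All colour graphs in this paper are imprimitive and vertex-transitive. This
suggests two questions.
\begin{enumerate}
\item Is there a rank in which primitive non-Schurian $(2,t)$-regular colour
graphs exist for every $t$?
\item Are there, for every $t$, $(2,t)$-regular colour graphs of rank four with
trivial automorphism group?
\end{enumerate}

\end{document}
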